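\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Wr}{\mathcal{W}}
\newcommand{\Oh}{\mathcal{O}}

\title{Error bounds for turning point expansions\\ in their exact domain of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunster, Gil and Segura obtained elementary error bounds for the slowly varying coefficient functions in Airy expansions at a simple turning point, assuming that the differential equation has three admissible singularities joined in pairs by progressive paths. We replace this assumption by one that is necessary and sufficient. The expansions hold on the compact subsets of a given domain if and only if the perturbation term in the equation continues meromorphically, with trivial monodromy at its poles, to an explicit hull of that domain. When this is so we give elementary error bounds, with arbitrary reference points and with no lower limit on the large parameter. When it is not, every choice of coefficient functions that is correct near the turning point becomes exponentially large along a sequence of parameter values. As an application we determine the largest domain of validity for Bessel functions of large order.
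\end{abstract}

\section{Introduction}\label{sec1}

Our purpose is to decide exactly where the Airy function expansions for solutions of
\begin{equation}\label{ode}
d^2w/dz^2=\{u^2f(z)+g(z)\}w
\end{equation}
are valid as $u\to\infty$, and to bound their errors wherever they are. We take $u>0$. Any other fixed value of $\arg u$ is reduced to this case by replacing $u$ with $|u|$ and $f$ with $e^{2i\arg u}f$. The functions $f$ and $g$ do not depend on $u$, and they are analytic in a domain $Z$, which may be unbounded, multiply connected or many-sheeted. The turning point $z_0\in Z$ is a simple zero of $f$.

The usual Liouville variables are
\[
\xi=\tfrac23\zeta^{3/2}=\int_{z_0}^z f^{1/2}(t)\,dt .
\]
In order that the expansions can be written down, we suppose that $\zeta$ is single-valued and analytic in $Z$, with $d\zeta/dz\ne0$. It need not be one-to-one. The functions $W=(d\zeta/dz)^{1/2}w$ and $Y=\zeta^{1/4}W$ satisfy
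\begin{align}
d^2W/d\zeta^2&=\{u^2\zeta+\psi\}W,\label{Weq}\\
d^2Y/d\xi^2&=\{u^2+\Phi\}Y,\label{Yeq}
\end{align}
where
\[
\Phi=\frac{4ff''-5f'^2}{16f^3}+\frac gf,\qquad \psi=\frac{5}{16\zeta^2}+\zeta\Phi ,
\]
and $\psi$ is analytic in $Z$. Put $\Ai_l(x)=\Ai(xe^{-2\pi il/3})$. Two functions $A(u,\cdot)$ and $B(u,\cdot)$, analytic in $Z$, are called \emph{coefficient functions} if all three of
\begin{equation}\label{AB}
\Ai_l(u^{2/3}\zeta)\,A+\Ai_l'(u^{2/3}\zeta)\,B\qquad(l=0,\pm1)
\end{equation}
solve (\ref{Weq}).

We recall the expansions for $A$ and $B$ found by Dunster, Gil and Segura \cite{DGS17}. Let
\begin{equation}\label{Frec}
F_1=\tfrac12\Phi,\qquad F_{s+1}=-\frac12\frac{dF_s}{d\xi}-\frac12\sum_{r=1}^{s-1}F_rF_{s-r}\quad(s\ge1).
\end{equation}
Primitives $E_s=\int F_s\,d\xi$ are fixed near the turning point by requiring $E_{2s+1}$ to be odd in $\zeta^{1/2}$, and by the formal identity
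\begin{equation}\label{even}
\sum_{s\ge1}\frac{E_{2s}}{u^{2s}}=-\frac12\ln\Big\{1+\sum_{s\ge0}\frac{F_{2s+1}}{u^{2s+2}}\Big\}.
\end{equation}
(Adding constants to the $E_{2s}$ would only rescale the solutions.) A change in the sign of $\xi$ multiplies $E_s$ by $(-1)^s$ and $F_s$ by $(-1)^{s+1}$. Next let
\[
a_1=\tfrac5{72},\qquad a_{s+1}=\tfrac12(s+1)a_s+\tfrac12\sum_{r=1}^{s-1}a_ra_{s-r},\qquad
\mathcal E_s=E_s+\frac{(-1)^sa_s}{s\,\xi^s},
\]
and define $\tilde a_s$ and $\tilde{\mathcal E}_s$ in the same way, starting from $\tilde a_1=-\frac7{72}$. The expansions are
\begin{equation}\label{DGS}
\begin{aligned}
A&\sim\exp\Big\{\sum_{s\ge1}\frac{\tilde{\mathcal E}_{2s}}{u^{2s}}\Big\}\cosh\Big\{\sum_{s\ge0}\frac{\tilde{\mathcal E}_{2s+1}}{u^{2s+1}}\Big\},\\
u^{1/3}\zeta^{1/2}B&\sim\exp\Big\{\sum_{s\ge1}\frac{\mathcal E_{2s}}{u^{2s}}\Big\}\sinh\Big\{\sum_{s\ge0}\frac{\mathcal E_{2s+1}}{u^{2s+1}}\Big\}.
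\end{aligned}
\end{equation}
Collecting powers of $u$ gives the form that we use near $\zeta=0$, namely
\begin{equation}\label{power}
A\sim\sum_{s\ge0}\frac{A_s}{u^{2s}},\qquad u^{4/3}B\sim\sum_{s\ge0}\frac{B_s}{u^{2s}}.
\end{equation}
Here $A_0=1$, each $A_s$ is a polynomial in the $\tilde{\mathcal E}_r$, and each $\zeta^{1/2}B_s$ is a polynomial in the $\mathcal E_r$.

In the theory of Olver \cite[Chap.~11]{Olver} the three solutions are treated one at a time, and the error bounds contain auxiliary functions for the Airy functions. Boyd \cite{Boyd} bounded the errors of the coefficient functions themselves, by successive approximations. Bounds for (\ref{DGS}) that involve only elementary functions and single integrals of explicit coefficients were given in \cite[Theorems 3.4 and 4.2]{DGS21a}. They were made sharp in \cite{DGS21b} by retaining further terms.

Both \cite{DGS21a} and \cite{DGS21b} rest on a global hypothesis. There must be three reference points, each an admissible singularity of (\ref{ode}), and every two of them must be joined by a progressive path, that is, a path on which $\re\xi$ is monotonic. This excludes, for example, $f=z$ with any entire $g\not\equiv0$. Moreover, the conditions in all of these works are only sufficient. They leave open whether a different choice of $A$ and $B$ could serve in the shadow zones, which progressive paths do not reach.

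Our main result, Theorem~\ref{thm:main}, settles this for each individual equation and each domain. Enlarge $\zeta(Z)$ by filling in its gaps along the curves $\re\xi=\text{constant}$. \emph{Coefficient functions with the expansions (\ref{power}) on the compact subsets of $Z$ exist if and only if $\psi$ is a single-valued function of $\zeta$ which continues meromorphically to this hull, in such a way that all solutions of (\ref{Weq}) are meromorphic there as well.} Under this condition alone, Theorem~\ref{thm:bounds} and Corollary~\ref{cor:tp} give explicit error bounds. If the condition fails, then $A$ and $B$ cannot even be kept of subexponential size, and Theorem~\ref{thm:rate} gives their exact rate of growth behind an obstacle.

The bounds are obtained by the method of \cite{DGS17,DGS21a}, in which $A$ and $B$ are expressed through Liouville--Green (LG) solutions. Ordinary points were already allowed as reference points by Olver. The converse is the main part of the paper, and it uses inverse spectral theory. The closest earlier work is that of Ishkin \cite{Ish05,Ish13,Ish17} on Sturm--Liouville equations on a curve, where localization of the spectrum, or absence of monodromy, is related to meromorphic continuation of the potential. Lemma~\ref{lem:triangle} below is a quantitative statement of that kind. We prove it with a form of the Gelfand--Levitan equation \cite{GL}, whose kernel is an integrated version of the amplitude introduced by Simon \cite{Simon}.

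In Section~\ref{sec2} we construct three LG solutions and bound their connection coefficients. The error bounds for $A$ and $B$ follow in Section~\ref{sec3}, and the converse in Section~\ref{sec4}. Section~\ref{sec5} treats Bessel functions. The continuation lemma is proved in Appendix~\ref{app}.

\section{Liouville--Green solutions with arbitrary reference points}\label{sec2}

We start with two estimates for (\ref{Yeq}), in which $u\ne0$ may be complex and primes denote $d/d\xi$. Let $\mathcal L$ be a piecewise smooth path along which $\Phi$ is analytic. Since
$(Y\pm Y'/u)'=\pm u(Y\pm Y'/u)\pm\Phi Y/u$, the larger of the two numbers $|Y\pm Y'/u|$ increases along $\mathcal L$ by a factor of at most
\begin{equation}\label{crude}
\exp\Big\{\int_{\mathcal L}|\re(u\,d\xi)|+\frac1{|u|}\int_{\mathcal L}|\Phi\,d\xi|\Big\}.
\end{equation}

For the second estimate let $n\ge1$, and define, as in \cite{DGS21a},
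\begin{equation}\label{omega}
\begin{aligned}
\omega_n&=2\int_{\mathcal L}|F_n\,d\xi|+\sum_{s=1}^{n-1}\frac1{|u|^s}\int_{\mathcal L}\Big|\sum_{r=s}^{n-1}F_rF_{s+n-1-r}\,d\xi\Big|,\\
\varpi_n&=4\sum_{s=0}^{n-2}\frac1{|u|^s}\int_{\mathcal L}|F_{s+1}\,d\xi|.
\end{aligned}
\end{equation}
We also put
\begin{equation}\label{eta}
\eta_n(\mathcal L)=\exp\Big\{\frac{\varpi_n}{2|u|}\Big\}\Big[\exp\Big\{\frac{\omega_n}{|u|^n}\Big\}-1\Big].
\end{equation}
The following is a variant of \cite[Theorem 1.1]{D20}.

\begin{lemma}\label{lem:LG}
Suppose that $\re(u\xi)$ is nonincreasing along $\mathcal L$. Let $S$ be a primitive along $\mathcal L$ of $Q=\sum_{s=1}^{n-1}(-1)^sF_su^{-s}$, and let $Y=e^{-u\xi+S}y$ be the solution of (\ref{Yeq}) with $y=1$ and $y'=0$ at the initial point. Then on $\mathcal L$
\begin{equation}\label{pq}
y=1+p+q,\qquad y'=2uq,\qquad |p|,\,|q|\le\tfrac12\eta_n(\mathcal L).
\end{equation}
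\end{lemma}

\begin{proof}
We have $y''+2(Q-u)y'=\chi y$, where $\chi=\Phi+2uQ-Q'-Q^2$. By (\ref{Frec}),
\[
\chi=(-u)^{1-n}\Big\{2F_n-\sum_{s=1}^{n-1}(-u)^{-s}\sum_{r=s}^{n-1}F_rF_{s+n-1-r}\Big\}.
\]
Hence $\int_{\mathcal L}|\chi\,d\xi|\le|u|^{1-n}\omega_n$, and clearly $2\int_{\mathcal L}|Q\,d\xi|\le\varpi_n/(2|u|)$.

Define $p$ and $q$ by the two equations in (\ref{pq}), and put $R=\chi y/(2u)-2Qq$. Then $p'=-R$ and $q'=2uq+R$, and $p$ and $q$ vanish initially. Let $N=2\int|R\,d\xi|$ and $I=2\int|Q\,d\xi|$, both taken from the initial point. Since $\re(u\xi)$ does not increase, $|p|,|q|\le N/2$. With a dot for differentiation by arc length, it follows that $\dot N\le|\chi/u|(1+N)+2|Q|N$. Therefore the derivative of $1+Ne^{-I}$ is at most $|\chi/u|(1+Ne^{-I})$, and integration gives $N\le\eta_n(\mathcal L)$.
\end{proof}

\subsection{Domains and paths}

We return to $u>0$. For $j=0,\pm1$ write
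\[
\zeta_j=\zeta e^{-2\pi ij/3},\qquad \xi_j=\tfrac23\zeta_j^{3/2},\qquad h_j=\re\xi_j,\qquad T_j=\{\zeta:|\arg\zeta_j|\le\tfrac13\pi\},
\]
with principal powers. The function $h_j$ is continuous in the plane. It is positive inside the closed sector $T_j$ and nonpositive elsewhere. For $j\ne k$ let $U_{jk}$ be the interior of $T_j\cup T_k$. There $\xi_k=-\xi_j$, and $\xi_j$ maps $U_{jk}$ conformally onto the plane cut along a closed half of the imaginary axis. Whenever we take $\xi=\xi_j$, we take $\zeta^{1/2}=d\xi_j/d\zeta$.

By a \emph{level curve} we mean either one of the curves $h_j=c$ with $c>0$, or the union of the three rays that bound the sectors. A domain containing $\zeta=0$ is \emph{level-convex} if it meets every level curve in a connected or empty set. Such a domain is simply connected, since each point of its complement lies on an unbounded arc in the complement.

The \emph{hull} of a plane domain $D\ni0$ is the union, over all level curves $L$, of the smallest connected subset of $L$ containing $D\cap L$. Each added point lies between two points of $D$ on a vertical segment in one of the charts $\xi_j(U_{jk})$. The hull is therefore open, and it is the smallest level-convex domain containing $D$.

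We call a pole of $\psi$ (or of $\Phi$) \emph{transparent} if all solutions are meromorphic at it, for every $u$. It is enough to know this for all large positive $u$: the singularity is then regular, and its monodromy matrix is an entire function of $u$. Transparency can be read off from the Laurent series. By a result of Duistermaat and Gr\"unbaum \cite[Proposition 3.3]{DG}, a pole $\xi_*$ of $\Phi$ is transparent if and only if, for some positive integer $N$,
\begin{equation}\label{DGcond}
\Phi=\frac{N(N+1)}{(\xi-\xi_*)^2}+\sum_{s\ge0}\Phi_s(\xi-\xi_*)^s,\qquad \Phi_1=\Phi_3=\dots=\Phi_{2N-1}=0.
\end{equation}

In the rest of this section, and in the next, we assume the following.

\begin{hypothesis}\label{hyp}
The function $\psi$ is meromorphic in a level-convex domain $\Omega$ of the $\zeta$ plane. It is analytic at $0$, and its poles, if any, are transparent.
\end{hypothesis}

All solutions of (\ref{Weq}) are then single-valued and meromorphic in $\Omega$. We write $\Omega'$ for $\Omega$ with the origin and the poles removed.

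\begin{lemma}\label{lem:single}
Each $E_s$ continues to a single-valued function of $\zeta^{1/2}$ over $\Omega'$.
\end{lemma}

\begin{proof}
The domain $\{t:t^2\in\Omega\}$ is simply connected, and $E_s$ is single-valued in $t=\zeta^{1/2}$ near $t=0$. So it suffices to show that $\oint F_s\,d\xi=0$ on a small circle in the $\xi$ plane about a pole. Apply Lemma~\ref{lem:LG} to the upper and lower semicircles, starting both from the rightmost point. The solution is single-valued, so the two results at the leftmost point agree. Thus $\exp\{\sum_{s<n}(-u)^{-s}\oint F_s\,d\xi\}=1+\Oh(u^{-n})$ for every $n$, and all the integrals vanish.
\end{proof}

For $j=0,\pm1$ choose \emph{any} reference point $\alpha_j\in\Omega'$ interior to $T_j$. A path in $\Omega'\cap U_{jk}$ issuing from $\alpha_j$ is \emph{progressive} if $h_j$ is nonincreasing along it. If such a path $\mathcal L$ ends at $\zeta$, we write $\eta_{n,j}(\zeta)=\eta_n(\mathcal L)$. With $\xi=\xi_j$ we define
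\begin{equation}\label{Wj}
W_j=c_j\exp\Big\{-u\xi_j+\sum_{s=1}^{n-1}(-1)^s\frac{E_s}{u^s}\Big\}\,y_j,\qquad c_j=\frac1{2\pi^{1/2}u^{1/6}\zeta_j^{1/4}},
\end{equation}
to be the solution of (\ref{Weq}) for which $y_j=1$ and $dy_j/d\xi_j=0$ at $\alpha_j$. Then $y_j$ satisfies (\ref{pq}), and in particular $|y_j-1|\le\eta_{n,j}$.

We also allow $\alpha_j$ to be at infinity, as it is in the $\zeta$ plane for the admissible singularities of \cite{DGS21a}. By this we mean that all paths begin along one fixed path in $\Omega'\cap T_j$, on which $h_j$ decreases from $+\infty$ and the integrals (\ref{omega}) converge. To define $W_j$, let finite reference points tend to infinity along this path. By (\ref{pq}) the Cauchy data at a fixed point stay bounded, so a subsequence of the solutions converges, and its limit again satisfies (\ref{pq}).

No assumption about the existence of paths is needed, because of the next lemma.

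\begin{lemma}\label{lem:paths}
Every $\zeta\in\Omega'\cap U_{jk}$ with $h_j(\zeta)<h_j(\alpha_j)$ is reached by a progressive path from $\alpha_j$. On any compact set of such points the paths can be chosen so that $\eta_{n,j}=\Oh(u^{-n})$ uniformly.
\end{lemma}

\begin{proof}
If $\alpha_j$ is at infinity we first follow the fixed path to a finite point at which $h_j>h_j(\zeta)$. So let $\alpha_j$ be finite. The set $G=\xi_j(\Omega\cap U_{jk})$ is open, and its vertical sections are intervals. Its projection on the real axis is also an interval, since $\max(h_j,0)$ and $\max(h_k,0)$ are continuous on the connected set $\Omega\ni0$.

Divide $[h_j(\zeta),h_j(\alpha_j)]$ into finitely many intervals, over each of which $G$ contains a horizontal segment. Joining these segments, and the two end points, by vertical ones gives a monotonic path in $G$. A small perturbation of its interior vertices makes the real part strictly decreasing and avoids the poles. All points near $\zeta$ are then reached by moving the last vertex, and the uniform statement follows by compactness.
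\end{proof}

\subsection{Wronskians}

Let $V_j=\Ai_j(u^{2/3}\zeta)$, and let $\Wr$ denote the Wronskian with respect to $\zeta$. On $U_{jk}$ the standard Airy Wronskians can be written as
\begin{equation}\label{AiW}
\Wr(V_j,V_k)=2uc_jc_k\,d\xi_j/d\zeta ,
\end{equation}
a constant of modulus $u^{2/3}/(2\pi)$. For $\{j,k,l\}=\{0,1,-1\}$ define the connection coefficient
\begin{equation}\label{lambda}
\lambda_l=\Wr(W_j,W_k)/\Wr(V_j,V_k).
\end{equation}
Choose a point $\beta_l\in\Omega'\cap U_{jk}$ that is reached by progressive paths from both $\alpha_j$ and $\alpha_k$. By Lemma~\ref{lem:paths}, any point of $\Omega'$ on the ray $T_j\cap T_k$ will do. Put
\[
\sigma=2\sum_{2\le 2s<n}\frac{E_{2s}}{u^{2s}},\qquad \tau=\sum_{1\le 2s+1<n}\frac{F_{2s+1}}{u^{2s+2}},
\]
and, with all functions evaluated at $\beta_l$,
\begin{equation}\label{delta}
\delta_{n,l}=|e^\sigma(1+\tau)-1|+|e^\sigma|\big(\tfrac12+|\tau|\big)\big\{(1+\eta_{n,j})(1+\eta_{n,k})-1\big\}.
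\end{equation}

\begin{lemma}\label{lem:lambda}
For all $u>0$ we have $|\lambda_l-1|\le\delta_{n,l}$. Moreover $\delta_{n,l}=\Oh(u^{-n})$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Attach the subscripts $j$ and $k$ to the quantities in Lemma~\ref{lem:LG}. Since $\xi_k=-\xi_j$, we have $S_j+S_k=\sigma$ and $Q_j+Q_k=-2u\tau$. Differentiating (\ref{Wj}) and using (\ref{AiW}) we find
\[
\lambda_l=e^\sigma\{(1+\tau)y_jy_k-y_jq_k-y_kq_j\}=e^\sigma\{(1+p_j)(1+p_k)-q_jq_k+\tau y_jy_k\}.
\]
The inequality now follows from (\ref{pq}). The first term of (\ref{delta}) is $\Oh(u^{-n})$ by (\ref{even}), and so is the second by (\ref{eta}).
\end{proof}

\subsection{Bounds for the Airy functions}

Let $\Lambda_p=\int_0^\infty(1+t^2)^{-p/2}dt=\pi^{1/2}\Gamma(\frac12p-\frac12)/\{2\Gamma(\frac12p)\}$, and for $x>0$ put
\[
\gamma_n(x)=\exp\Big\{2\sum_{s=1}^{n-1}\frac{|a_s|\Lambda_{s+1}}{x^s}\Big\}
\Big[\exp\Big\{\frac{2|a_n|\Lambda_{n+1}}{x^n}+\sum_{\substack{1\le r,s<n\\ r+s\ge n}}\frac{|a_ra_s|\Lambda_{r+s+2}}{x^{r+s+1}}\Big\}-1\Big].
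\]
Define $\tilde\gamma_n$ likewise with the $\tilde a_s$. The next lemma is the Airy estimate of \cite[Appendix A]{DGS21a}, with the constants that Lemma~\ref{lem:LG} provides.

\begin{lemma}\label{lem:Airy}
For $\zeta\neq0$ and $|\arg\zeta_j|\le\frac23\pi$,
\begin{align*}
V_j&=c_j\exp\Big\{-u\xi_j+\sum_{s=1}^{n-1}\frac{(-1)^sa_s}{s(u\xi_j)^s}\Big\}(1+\theta_j),\\
\frac{dV_j}{d\zeta}&=-uc_j\frac{d\xi_j}{d\zeta}\exp\Big\{-u\xi_j+\sum_{s=1}^{n-1}\frac{(-1)^s\tilde a_s}{s(u\xi_j)^s}\Big\}(1+\tilde\theta_j),
\end{align*}
where $|\theta_j|\le\gamma_n(u|\xi|)$ and $|\tilde\theta_j|\le\tilde\gamma_n(u|\xi|)$.
\end{lemma}

\begin{proof}
By rotation and continuity we may assume that $j=0$ and $|\arg\xi|<\pi$. The function $\zeta^{1/4}V_0$ solves (\ref{Yeq}) with $\Phi=-5/(36\xi^2)$, for which $F_s=-a_s\xi^{-s-1}$. The function $\zeta^{-1/4}dV_0/d\zeta$ solves it with $\Phi=7/(36\xi^2)$, for which $F_s=-\tilde a_s\xi^{-s-1}$. Apply Lemma~\ref{lem:LG} from infinity along the ray $t=\xi+re^{i(\arg\xi)/2}$, $r\ge0$. On it $|t|^2\ge|\xi|^2+r^2$, whence $\int|t^{-p}dt|\le\Lambda_p|\xi|^{1-p}$. The solutions so obtained are recessive along the ray, and are identified by the leading behavior of $\Ai$ and $\Ai'$ at infinity.
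\end{proof}

\section{Error bounds in level-convex domains}\label{sec3}

Let $\Sigma_{jk}$ be the part of $U_{jk}$ in which $|\arg\zeta_j|\le\frac23\pi$ and $|\arg\zeta_k|\le\frac23\pi$. These three sectors cover the punctured plane. Define
\[
X_\pm=\exp\Big\{\sum_{s=1}^{n-1}(\pm1)^s\frac{\mathcal E_s}{u^s}\Big\},\qquad
e_{n,j}=(1+\delta_{n,j})\{1+\eta_{n,j}(\zeta)\}\{1+\gamma_n(u|\xi|)\}-1 .
\]
Let $\tilde X_\pm$ and $\tilde e_{n,j}$ be the same expressions with $\tilde{\mathcal E}_s$ and $\tilde\gamma_n$ in place of $\mathcal E_s$ and $\gamma_n$. Then $\frac12(\tilde X_++\tilde X_-)$ and $\frac12(X_+-X_-)$ are the right-hand sides of (\ref{DGS}) with all coefficients of index $n$ or more omitted. For $n=2m+2$ they are the approximants of \cite[Theorem 3.4]{DGS21a}.

\begin{theorem}\label{thm:bounds}
Assume Hypothesis~\ref{hyp}, and choose any reference points $\alpha_0,\alpha_{\pm1}$. For each $n\ge2$ and each $u>0$ there are coefficient functions $A$ and $B$, analytic in $\Omega$ except at the poles of $\psi$, with the following property. If $\zeta\in\Omega'\cap\Sigma_{jk}$ is reached by progressive paths from $\alpha_j$ and $\alpha_k$, then, with $\xi=\xi_j$,
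\begin{align}
\big|A-\tfrac12(\tilde X_++\tilde X_-)\big|&\le\tilde\varepsilon_n:=\tfrac12|\tilde X_+|\,\tilde e_{n,k}+\tfrac12|\tilde X_-|\,\tilde e_{n,j},\label{Abound}\\
\big|u^{1/3}\zeta^{1/2}B-\tfrac12(X_+-X_-)\big|&\le\varepsilon_n:=\tfrac12|X_+|\,e_{n,k}+\tfrac12|X_-|\,e_{n,j}.\label{Bbound}
\end{align}
These bounds apply at every point of
\[
\Omega_\alpha=\{\zeta\in\Omega':h_j(\zeta)<h_j(\alpha_j)\text{ for }j=0,\pm1\}.
\]
With the paths of Lemma~\ref{lem:paths} they are $\Oh(u^{-n})$, uniformly on compact subsets of $\Omega_\alpha$. Every compact subset of $\Omega'$ lies in $\Omega_\alpha$ for some choice of finite reference points.
\end{theorem}

\begin{proof}
Any three solutions of (\ref{Weq}) satisfy $\sum\Wr(W_j,W_k)W_l=0$, summed over the cyclic permutations $(j,k,l)$ of $(0,1,-1)$. The same identity holds for the $V_l$, with nonzero coefficients. By (\ref{lambda}), the functions $\lambda_lW_l$ therefore obey the same linear relation as the $V_l$. Hence, if $A$ and $B$ are defined by two of the equations
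\[
\lambda_lW_l=AV_l+u^{-2/3}B\,dV_l/d\zeta\qquad(l=0,\pm1),
\]
then the third holds too. The right-hand sides are the functions (\ref{AB}). The determinant of any two of the equations is a nonzero constant, so $A$ and $B$ are analytic wherever $\psi$ is.

On $\Sigma_{jk}$ we solve the equations with indices $j$ and $k$. Inserting (\ref{Wj}), (\ref{AiW}) and Lemma~\ref{lem:Airy}, we obtain
\begin{align*}
2A&=\tilde X_+\lambda_ky_k(1+\tilde\theta_j)+\tilde X_-\lambda_jy_j(1+\tilde\theta_k),\\
2u^{1/3}\zeta^{1/2}B&=X_+\lambda_ky_k(1+\theta_j)-X_-\lambda_jy_j(1+\theta_k).
\end{align*}
Now (\ref{Abound}) and (\ref{Bbound}) follow from Lemmas~\ref{lem:LG}, \ref{lem:lambda} and \ref{lem:Airy}, since $|\prod(1+x_i)-1|\le\prod(1+|x_i|)-1$. Their validity and order in $\Omega_\alpha$ follow from Lemma~\ref{lem:paths}. The last assertion holds because $\Omega$ is an open neighborhood of $0$ and $h_j$ has no local maximum inside $T_j$.
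\end{proof}

\begin{remark}
On a given path, $\eta_n$ is at most the LG bound $u^{-n}\omega_n\exp\{u^{-1}\varpi_n+u^{-n}\omega_n\}$ used in \cite{DGS21a,DGS21b}. In those papers the general bound for the connection coefficients has a denominator, which is required to be positive by taking $u$ large enough. The bound (\ref{delta}) carries no such restriction.
\end{remark}

Near the turning point we use (\ref{power}), and the maximum principle takes the place of the Cauchy integrals of \cite[Section 4]{DGS21a}.

\begin{corollary}\label{cor:tp}
The coefficients $A_s$ and $B_s$ have removable singularities at $\zeta=0$. Let $\Gamma\subset\Omega_\alpha$ be a Jordan curve that encloses $0$ and no pole, and let $n\ge2m+3$. Then inside $\Gamma$ the functions of Theorem~\ref{thm:bounds} satisfy
\begin{align*}
\Big|A-\sum_{s=0}^m\frac{A_s}{u^{2s}}\Big|&\le\sup_\Gamma\Big\{\tilde\varepsilon_n+\Big|\frac{\tilde X_++\tilde X_-}2-\sum_{s=0}^m\frac{A_s}{u^{2s}}\Big|\Big\},\\
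\Big|u^{4/3}B-\sum_{s=0}^m\frac{B_s}{u^{2s}}\Big|&\le\sup_\Gamma\Big\{\frac{u\,\varepsilon_n}{|\zeta|^{1/2}}+\Big|\frac{u(X_+-X_-)}{2\zeta^{1/2}}-\sum_{s=0}^m\frac{B_s}{u^{2s}}\Big|\Big\}.
\end{align*}
With the paths of Lemma~\ref{lem:paths}, both right-hand sides are $\Oh(u^{-2m-2})$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:bounds} and the definition of $A_s$ and $B_s$, the expressions in braces bound the left-hand sides pointwise, and are $\Oh(u^{-2m-2})$, on compact subsets of $\Omega_\alpha$. Suppose that $A_0,\dots,A_{m-1}$ are analytic at $0$. Then $u^{2m}(A-\sum_{s<m}A_su^{-2s})$ is analytic in a disk about $0$ and tends to $A_m$ uniformly on an annulus, so $A_m$ is analytic at $0$. The same induction applies to the $B_s$. The inequalities now follow from the maximum principle.
\end{proof}

\begin{remark}
Sharp bounds follow by the device of \cite{DGS21b}. Adding $|A_m(\zeta)|u^{-2m}$ to the first bound gives a bound for $|A-\sum_{s<m}A_su^{-2s}|$, whose ratio to the true error is $1+\Oh(u^{-2})$ wherever $A_m(\zeta)\ne0$. The same is true for $B$, and for the pointwise bounds in $\Omega_\alpha$.
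\end{remark}

\section{The exact domain of validity}\label{sec4}

We now drop Hypothesis~\ref{hyp} and return to an arbitrary $Z$. The aim is Theorem~\ref{thm:main}, which shows that the hypothesis is forced by the mere size of the solutions. Two lemmas are required.

Let $\Delta$ be an open triangle in the $\xi$ plane with vertices $a,b,c$, where $\re a=\re b$. For $0\le d<|\re(c-a)|$ put
\[
\Delta_d=\{\xi\in\Delta:|\re(\xi-a)|>d\}.
\]
Suppose that $\Phi$ is analytic near the path $[a,c]\cup[c,b]$. Let $M(u)$ be the transfer matrix of (\ref{Yeq}) along this path, which takes $(Y,dY/d\xi)$ at $a$ to its value at $b$. The following is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:triangle}
If $\|M(u)\|\le e^{2du+o(u)}$ as $u\to+\infty$, then $\Phi$ and all solutions of (\ref{Yeq}), for every $u\ne0$, continue meromorphically from a neighborhood of the two sides to $\Delta_d$. In particular all poles of $\Phi$ in $\Delta_d$ are transparent.
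\end{lemma}

Suppose now that for all $u\ge u_0$ there are three single-valued solutions $W_0,W_{\pm1}$ of (\ref{Weq}) on $Z$ such that
\begin{equation}\label{growth}
|W_j|\le e^{-uh_j+o(u)},\qquad |\Wr(W_j,W_k)|\ge e^{-o(u)}\quad(j\ne k),
\end{equation}
the first estimate being uniform on compact sets. We continue these solutions as far as (\ref{growth}) allows.

Define an \emph{element} to be an open set in the $\zeta$ plane, together with a meromorphic function $\psi$ and meromorphic solutions $W_j(u,\cdot)$ of (\ref{Weq}), for $j=0,\pm1$ and $u\ge u_0$, which satisfy (\ref{growth}) uniformly on compact sets free of poles of $\psi$. Germs of elements form a surface spread without ramification over the $\zeta$ plane, and it is Hausdorff by the identity theorem. Let $P_0$ be the germ given by our solutions at $z_0$, and let $\mathcal R$ be the connected component containing it. Sending each point of $Z$ to its germ maps $Z$ into $\mathcal R$, preserving $\zeta$ and $\psi$. All poles of $\psi$ on $\mathcal R$ are transparent.

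\begin{lemma}\label{lem:convex}
Let $\mathcal X$ be a component of the part of $\mathcal R$ lying over $U_{jk}$. Then $\xi=\xi_j$ maps $\mathcal X$ one-to-one onto a domain whose vertical sections are intervals.
\end{lemma}

\begin{proof}
Write $P\sim P'$ if $P$ and $P'$ are joined in $\mathcal X$ by the lift of a vertical segment, possibly of length zero. This is an equivalence relation. We must show that $P\sim P'$ whenever $\re\xi(P)=\re\xi(P')$.

\emph{Step 1. If the sides $[a,c]\cup[c,b]$ of a triangle $\Delta$ as above lift to a path in $\mathcal X$ free of poles, then the lift extends to $\Delta$.}

The closed triangle lies in the cut plane $\xi_j(U_{jk})$, since the vertical sections of that set are intervals. On it the three functions $h_i$ are $\re\xi$, $-\re\xi$ and $-|\re\xi|$. Put $Y_i=\zeta^{1/4}W_i$. By (\ref{growth}) and Cauchy's inequality, $Y_i$ and its derivative are at most $e^{-uh_i+o(u)}$ in modulus on the two sides.

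Each entry of $M(u)$ is a difference of two products, divided by the Wronskian of $Y_j$ and $Y_k$. Each product contains a value of $Y_j$ or its derivative at one of the points $a,b$, and a value of $Y_k$ or its derivative at the other. Since $h_k=-h_j$ and $\re a=\re b$, we get $\|M(u)\|\le e^{o(u)}$. By Lemma~\ref{lem:triangle} with $d=0$, the function $\psi$ and the three solutions continue meromorphically to $\Delta$.

It remains to verify (\ref{growth}) in $\Delta$. The Wronskians are unchanged. Let $\xi_*\in\Delta$ not be a pole, and let $\epsilon>0$. Join one of the two sides to $\xi_*$ by a vertical segment, indented around the finitely many poles on it so that the total variation of $\re\xi$ is less than $\epsilon$. All points near $\xi_*$ are reached by slight extensions of this path. By (\ref{crude}) we have $|W_i|\le e^{-uh_i+3\epsilon u}$ in a neighborhood of $\xi_*$, for all large $u$. Compactness now gives (\ref{growth}). Thus $\Delta$ carries an element, and its germs belong to $\mathcal X$.

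\emph{Step 2. Let $P(t)$ and $P'(t)$, for $t$ in an interval $J$, be lifts to $\mathcal X$ of two horizontal segments, with $\re\xi=t$. If $P(t)\sim P'(t)$ for one $t$, then this holds for all $t\in J$.}

If the segments coincide, this is the uniqueness of lifts. Otherwise let $I=\{t\in J:P(t)\sim P'(t)\}$. This set is open in $J$, because the lift of a compact segment extends to a neighborhood of it. If $I\ne J$, some $t_0\in J\setminus I$ is an end point of an interval contained in $I$. We take this interval to be $(t_0,t_1)$, the other case being symmetric.

The vertical segments for $t_0<t<t_1$ give a lift of an open rectangle. It extends to small disjoint disks about the corners $\xi(P(t_0))$ and $\xi(P'(t_0))$. Take $c$ in the rectangle, and let $a=\xi(P(t_0))-\epsilon$ and $b=\xi(P'(t_0))-\epsilon$. For small $\epsilon>0$ the sides $[a,c]$ and $[c,b]$ lie in the union of the rectangle and the disks. After a slight change of $\epsilon$ and $c$ they also avoid the poles. By Step 1 the triangle lifts. The triangle and the two disks cover the vertical segment joining the corners, and their lifts agree on the overlaps. So $t_0\in I$, a contradiction.

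\emph{Step 3.} Suppose that $\re\xi(P)=\re\xi(P')$. Since $\mathcal X$ is connected, $P$ and $P'$ are joined by a path made of finitely many horizontal and vertical segments. Choose one with the fewest horizontal segments. If two successive horizontal segments ran in opposite directions, Step 2 would allow us to cancel the shorter against part of the longer, and so reduce their number. Hence they all run in the same direction. Their total displacement is zero, so there are none, and $P\sim P'$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $Z$, $\zeta$ and $\psi$ be as in Section~\ref{sec1}, and let $\Omega$ be the hull of $\zeta(Z)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a function $\hat\psi$, meromorphic in $\Omega$ and having only transparent poles, such that $\psi=\hat\psi\circ\zeta$ on $Z$.
\item[(ii)] For all large $u$ there are coefficient functions on $Z$ which have the expansions (\ref{power}) uniformly on compact subsets of $Z$, and hence the expansions (\ref{DGS}) on compact subsets where $\zeta\ne0$.
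\item[(iii)] For all large $u$ there are coefficient functions on $Z$ such that $A\to1$ and $B=\Oh(1)$ uniformly near $z_0$, and $|A|+|B|\le e^{o(u)}$ uniformly on compact subsets of $Z$.
\item[(iv)] For all large $u$ there are three single-valued solutions of (\ref{Weq}) on $Z$ that satisfy (\ref{growth}).
\end{enumerate}
When these conditions hold, $\Omega$ and $\hat\psi$ satisfy Hypothesis~\ref{hyp}, and the error bounds of Theorem~\ref{thm:bounds} and Corollary~\ref{cor:tp} are available on every compact subset of $Z$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The function $\hat\psi$ has no pole in $\zeta(Z)$, and in particular none at $0$. So Hypothesis~\ref{hyp} holds, and the last assertion of the theorem follows. Exhaust the complement of the poles in $\Omega$ by compact sets $K_r$. Apply Theorem~\ref{thm:bounds} and Corollary~\ref{cor:tp} with $n=2r+3$ and with finite reference points such that $h_j(\alpha_j)>\max_{K_r}h_j$. This gives a pair of coefficient functions and a number $u_r$ with the following property: for $u\ge u_r$ and every $m\le r$, the remainders in (\ref{power}) after the terms $s=m$ are at most $u^{-2m-1}$ on $K_r$. Let $u_r$ increase to infinity, and use the $r$th pair for $u_r\le u<u_{r+1}$. The resulting functions have the expansions (\ref{power}) on every $K_r$, and we compose them with $\zeta$.

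(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(iv). Take the solutions (\ref{AB}). On bounded sets, $\Ai_j(u^{2/3}\zeta)$ and $\Ai_j'(u^{2/3}\zeta)$ are $\Oh(u^{1/6}e^{-uh_j})$, which gives the first estimate in (\ref{growth}). Evaluating the Wronskians at $z_0$, with primes for $d/d\zeta$, we get
\[
\Wr(W_j,W_k)/\Wr(V_j,V_k)=A^2+u^{-2/3}(AB'-A'B)\to1 .
\]
This gives the second.

(iv)$\Rightarrow$(i). Form $\mathcal R$, and let $\mathcal N\subset\mathcal R$ be a small disk centered at $P_0$. Let $\mathcal X_{jk}$ be the component over $U_{jk}$ that meets $\mathcal N$, and let $\mathcal R_j$ be the component over the interior of $T_j$ that meets $\mathcal N$. By Lemma~\ref{lem:convex}, the part of $\mathcal X_{jk}$ in which $\re\xi_j>0$ is connected. It therefore equals $\mathcal R_j$, for both values of $k$. Using the lemma again, we see that the open set
\[
\mathcal R_*=\{P_0\}\cup\mathcal X_{0,1}\cup\mathcal X_{1,-1}\cup\mathcal X_{-1,0}
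\]
is mapped by $\zeta$ one-to-one onto a level-convex domain.

We claim that $\mathcal R_*$ is closed in $\mathcal R$. Any point $P$ of its closure is a limit of points of some $\mathcal R_j$. If $\zeta(P)\ne0$, then $\zeta(P)\in U_{jk}$ for some $k$, and so $P$ belongs to the component $\mathcal X_{jk}$. If $\zeta(P)=0$, then the approximating points eventually lie in $\mathcal N$, because $\zeta$ is one-to-one on $\mathcal R_*\supset\mathcal N$, and so $P=P_0$.

Hence $\mathcal R_*=\mathcal R$. On $\mathcal R$, then, $\psi$ is a single-valued meromorphic function of $\zeta$ with transparent poles. Its domain is level-convex and contains $\zeta(Z)$, and therefore contains $\Omega$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $D\ni0$ be a domain in the $\zeta$ plane. Statement (ii) holds on $D$ for every $\psi$ analytic in $D$ if and only if $D$ is level-convex.
\end{corollary}

\begin{proof}
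If $D$ is level-convex, then (i) is trivial. If not, take $\psi=1/(\zeta-\zeta_*)$, with $\zeta_*$ in the hull but not in $D$. By (\ref{DGcond}) a simple pole is not transparent.
\end{proof}

\begin{remark}
Poles must be allowed in (i). For $f=z$ and $g=(6z^2+2)/(z^2-1)^2$, substitution shows that
\[
A=1,\qquad B=-\frac{2}{u^{4/3}(z^2-1)}
\]
are exact coefficient functions on $\mathbb C\setminus\{\pm1\}$, which is not level-convex. If this $g$ is doubled, then (\ref{DGcond}) fails. In that case (ii) is false on this domain, and also on its universal cover.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns compact subsets. Uniformity up to the boundary, or at infinity, requires further information on $\psi$, such as boundedness of the integrals (\ref{omega}). Also, the converse uses all large values of $u$, and we make no claim about it when $u$ is confined to a sequence.
\end{remark}

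If (i) fails, then any coefficient functions with $A\to1$ and $B=\Oh(1)$ near $z_0$ satisfy
\[
\limsup_{u\to\infty}u^{-1}\ln\max_K(|A|+|B|)>0
\]
for some compact $K\subset Z$. The next result identifies the rate when the obstacle lies inside a triangle.

\begin{theorem}\label{thm:rate}
Suppose that a path in $Z$ from $z_a$ to $z_b$ lies over $U_{jk}$, and that $\xi_j$ maps it one-to-one onto the sides $[a,c]\cup[c,b]$ of a triangle with $\re a=\re b$. Let $d_*$ be the least $d\ge0$ for which $\Phi$ continues meromorphically from a neighborhood of $c$ to $\Delta_d$ with only transparent poles. Then any coefficient functions such that $A\to1$ and $u^{1/3}B\to0$ uniformly near $z_a$ satisfy
\[
\limsup_{u\to\infty}\frac1u\ln\big(|A|+|B|+|A'|+|B'|\big)\Big|_{z=z_b}=2d_*,
\]
where primes denote $d/d\zeta$.
\end{theorem}

\begin{proof}
Since $\det M=1$, Lemma~\ref{lem:triangle} gives $\limsup u^{-1}\ln\|M\|\ge2d_*$. The solutions are single-valued in $\Delta_{d_*}$, so $M$ can also be computed by crossing from one side to the other along a vertical segment, free of poles, at distance $d_*+\epsilon$ from $[a,b]$. Here $\epsilon>0$ may be arbitrarily small, and (\ref{crude}) gives the opposite inequality.

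The matrix
\[
G=\begin{pmatrix}A&u^{-2/3}B\\ A'+u^{4/3}\zeta B&A+u^{-2/3}B'\end{pmatrix}
\]
takes the Cauchy data of $V_l$ to those of (\ref{AB}). At $z_a$ its determinant tends to $1$, so $G$ and $G^{-1}$ are bounded there by a power of $u$. The same is true of the Airy transfer matrix from $a$ to $b$ and of its inverse, by (\ref{crude}) on the vertical segment $[a,b]$. Hence $\|G(z_b)\|$ and $\|M\|$ agree to within powers of $u$, and the result follows.
\end{proof}

\section{The largest domain for Bessel functions}\label{sec5}

The functions $z^{1/2}J_\nu(\nu z)$ and $z^{1/2}H^{(1,2)}_\nu(\nu z)$ solve (\ref{ode}) with $u=\nu>0$, $f=(1-z^2)/z^2$ and $g=-1/(4z^2)$. For the turning point $z_0=1$ we have
\[
\xi=\ln\frac{1+(1-z^2)^{1/2}}z-(1-z^2)^{1/2},\qquad \Phi=\frac{z^2(z^2+4)}{4(z^2-1)^3},
\]
with $\zeta>0$ for $0<z<1$. Let $\Omega_B$ be the $\zeta$ plane with the two rays $\arg\zeta=\pm\frac13\pi$, $|\zeta|\ge(\frac32\pi)^{2/3}$, removed. It is level-convex.

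\begin{corollary}
Let $Z\ni1$ be any domain as in Section~\ref{sec1} for Bessel's equation, with any number of sheets. Coefficient functions with the expansions (\ref{power}) on the compact subsets of $Z$ exist if and only if $\zeta(Z)\subset\Omega_B$.
\end{corollary}

\begin{proof}
The variable $\xi=\xi_0$ maps the upper half of the $z$ plane conformally onto the union of the half plane $\re\xi<0$ and the strip $-\pi<\im\xi<0$; see \cite[Chap.~11, Sect.~10]{Olver}. The two horizontal edges correspond to $0<z<1$ and $-1<z<0$. Repeated reflection in them continues $z$ to the whole half plane $\re\xi>0$, and $z\ne\pm1$ there. The negative $\zeta$ axis corresponds to $z>1$. Using the conjugate map as well, we conclude that $\psi$ is analytic in $\Omega_B$. If $\zeta(Z)\subset\Omega_B$, then condition (i) of Theorem~\ref{thm:main} follows by the identity theorem.

Conversely, if $\zeta(Z)$ meets one of the removed rays, then its hull contains the closed segment from $0$ to the end point of that ray. Along this segment $z$ tends to the second turning point $-1$, where $\Phi\sim-\frac5{36}(\xi\pm\pi i)^{-2}$. By (\ref{DGcond}) the end point is neither a regular point nor a transparent pole, so (i) fails.
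\end{proof}

Theorem~\ref{thm:rate} describes what happens beyond $\Omega_B$. Continue from the upper half of the $z$ plane across the interval $(-\infty,-1)$, and then horizontally in the $\xi$ plane, to a point $\xi=b$ with $\re b>0$ and $\im b<-\pi$. Take $a=\re b-\frac12\pi i$ and $c=-R-\frac12\pi i$, with $R$ large. Then $\Phi$ is analytic in the part of the triangle where $\re\xi<0$, and the singular point $-\pi i$ is interior to the triangle. Hence $d_*=\re b$. For every pair of coefficient functions having the expansions (\ref{power}) in the upper half plane, the upper limit of $\nu^{-1}\ln(|A|+|B|+|A'|+|B'|)$ at such a point is therefore exactly $2\re\xi$.

\appendix
\section{Meromorphic continuation across a triangle}\label{app}

We prove Lemma~\ref{lem:triangle}. The logarithmic derivatives of three solutions are first combined into a function $\phi$, analytic in a dilate of $\Delta_d$. The solutions are then recovered from $\phi$ by a Fredholm equation that depends analytically on a point of $\Delta_d$.

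Let $\Phi$ be analytic in the $\epsilon$-neighborhood $\mathcal U$ of $[a,c]\cup[c,b]$. This set is star-shaped about $c$, and $\mathcal U\cap\Delta_d$ is connected. Choose a point of $\Delta_d$ within $\epsilon$ of $c$. Translate and rotate the $\xi$ plane so that this point is $0$ and $c>0$, and rotate $u$ in the opposite sense. Equation (\ref{Yeq}) keeps its form, and the segments from $0$ to the vertices lie in $\mathcal U$. The set $\Delta_d$ now consists of the points of $\Delta$ at distance greater than $d$ from the line through $a$ and $b$. Since $M$ is even in $u$, the assumption becomes
\begin{equation}\label{Mhyp}
\|M(u)\|\le e^{2d|u|+o(|u|)}\quad\text{on the line }\re(ua)=\re(ub).
\end{equation}
Throughout this appendix $u$ is complex and primes denote $d/d\xi$.

For each vertex $v$ let $Y_v$ be the solution in $\mathcal U$ with $Y_v=e^{-uv}$ and $Y_v'=-ue^{-uv}$ at $v$. It is entire in $u$. By Lemma~\ref{lem:LG} with $n=1$,
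\begin{equation}\label{Yv}
Y_v=e^{-u\xi}\{1+\Oh(u^{-1})\},\qquad Y_v'=-ue^{-u\xi}\{1+\Oh(u^{-1})\}.
\end{equation}
This holds uniformly for $\xi\in[0,v]$ when $\re(uv)\ge0$, and for $\xi=c$ when $\re(uv)\ge\re(uc)$. For a sufficiently large $R$, the function
\[
m_v(u)=-1-\frac{Y_v'(u,0)}{uY_v(u,0)}
\]
is therefore analytic and $\Oh(u^{-1})$ in $\re(uv)\ge0$, $|u|\ge R$. For two vertices $v$ and $w$,
\[
m_v-m_w=\frac{Y_vY_w'-Y_v'Y_w}{uY_v(u,0)Y_w(u,0)},
\]
and the numerator is independent of $\xi$. Evaluating it at $c$ and using (\ref{Yv}), we get, for $v=a,b$,
\begin{equation}\label{jump1}
m_v-m_c=\Oh\big(|u|^{-1}e^{-2\re(uc)}\big)\qquad(\re(uv)\ge\re(uc)\ge0).
\end{equation}
Evaluating it at $b$ and using (\ref{Mhyp}), we get
\begin{equation}\label{jump2}
|m_a-m_b|\le e^{-2\re(ua)+2d|u|+o(|u|)}\qquad(\re(ua)=\re(ub)>0).
\end{equation}

The function $m_c$ belongs to the Hardy space $H^2$ of the half plane $\re u>R$. By the Paley--Wiener theorem,
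\begin{equation}\label{mc}
m_c(u)=\int_0^\infty\phi(t)e^{-ut}\,dt\quad(\re u>R),\qquad e^{-Rt}\phi\in L^2(0,\infty).
\end{equation}

\begin{lemma}\label{lem:phi}
On $(0,2c)$ the function $\phi$ agrees almost everywhere with a function analytic in $2\Delta_d$.
\end{lemma}

\begin{proof}
Divide the $u$ plane into three sectors, according to which vertex $v$ maximizes $\re(uv)$. This maximum is positive for $u\ne0$, because $0\in\Delta$. For $|u|\ge R$ let $m=m_v$ in the sector belonging to $v$, and consider the entire functions
\[
\phi_\rho(t)=\frac1{2\pi i}\oint_{|u|=\rho}m(u)e^{ut}\,du\qquad(\rho>R).
\]
By Cauchy's theorem, $2\pi i(\phi_{\rho'}-\phi_\rho)$ is a sum of integrals of $\pm(m_v-m_w)e^{ut}$ over the parts $\rho\le|u|\le\rho'$ of the three dividing rays. On the ray separating the sectors of $v$ and $w$, and for $\xi\in\Delta$, the number $\re\{u(v-\xi)\}$ equals $|u|$ times the distance from $\xi$ to the line through $v$ and $w$. By (\ref{jump1}) and (\ref{jump2}) the integrands therefore decay exponentially, locally uniformly for $t=2\xi\in2\Delta_d$. So $\phi_\rho$ converges in $2\Delta_d$ to an analytic function as $\rho\to\infty$.

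Now let $0<t<2c$. By Jordan's lemma, the contribution of the left semicircle to $\phi_\rho(t)$ tends to zero. On the right semicircle (\ref{jump1}) gives $(m-m_c)e^{ut}=\Oh(\rho^{-1}e^{-(2c-t)\re u})$, so the same lemma allows us to replace $m$ by $m_c$ there. We then deform this semicircle into the polygonal path through $-i\rho$, $R-i\rho$, $R+i\rho$ and $i\rho$. The horizontal parts contribute $\Oh(\rho^{-1})$, and hence
\[
\phi_\rho(t)=\frac1{2\pi i}\int_{R-i\rho}^{R+i\rho}m_c(u)e^{ut}\,du+o(1).
\]
By (\ref{mc}) and Plancherel's theorem, the first term on the right tends to $\phi$ in $L^2(0,2c)$.
\end{proof}

Let $\mathsf C$ and $\mathsf S$ be the solutions with Cauchy data $(1,0)$ and $(0,u)$ at $\xi=0$. They are entire in $u$, the first even and the second odd. Fix $x\in(0,c)$. Variation of parameters and (\ref{crude}) show that $\mathsf C(u,x)-\cosh ux$ and $\mathsf S(u,x)-\sinh ux$ are $\Oh(|u|^{-1}e^{x|\re u|})$ as $|u|\to\infty$. The Paley--Wiener theorem for entire functions then gives
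\begin{equation}\label{CS}
\mathsf C(u,x)=\cosh ux+\frac12\int_{-x}^xL(t)e^{ut}dt,\qquad
\mathsf S(u,x)=\sinh ux+\frac12\int_{-x}^xK(t)e^{ut}dt,
\end{equation}
where $L,K\in L^2(-x,x)$ depend on $x$, with $L$ even and $K$ odd.

By the definition of $m_c$ and by (\ref{Yv}), for $\re u>R$ we have
\[
\mathsf C(u,x)-(1+m_c)\mathsf S(u,x)-e^{-ux}=\frac{Y_c(u,x)}{Y_c(u,0)}-e^{-ux}=e^{-ux}\,\Oh(u^{-1}).
\]
The right-hand side is $e^{-ux}$ times a function in $H^2$. It is thus of the form $\int H(t)e^{ut}dt$, with $H$ supported in $t\le-x$. Insert (\ref{mc}) and (\ref{CS}) on the left, and compare the two Laplace representations on $-x<t<x$. This gives, almost everywhere,
\begin{equation}\label{LK}
L(t)=K(t)+\phi(x-t)+\int_t^x\phi(s-t)K(s)\,ds .
\end{equation}
Subtract from this the same equation with $-t$ in place of $t$. Since $L$ is even and $K$ is odd, we arrive at the Gelfand--Levitan equation
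\[
2K(t)+\int_{-x}^x\phi(|t-s|)K(s)\,ds=\phi(x+t)-\phi(x-t).
\]
In terms of $\kappa_x(r)=K(xr)$ it reads
\begin{equation}\label{GLeq}
2\kappa_x(r)+x\int_{-1}^1\phi(x|r-s|)\,\kappa_x(s)\,ds=\phi(x+xr)-\phi(x-xr)\qquad(-1<r<1).
\end{equation}

The set $\Delta_d$ is convex and contains $0$, and every argument of $\phi$ in (\ref{GLeq}) lies on the segment $[0,2x]$. By Lemma~\ref{lem:phi}, the equation therefore makes sense for all complex $x\in\Delta_d$. Its right-hand side is analytic in $x$ with values in $L^2(-1,1)$. Its integral operator is compact, is analytic in $x$, and vanishes at $x=0$.

We now use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}: if $\mathcal K_x$ is an analytic family of compact operators on a domain, and $I+\mathcal K_x$ is invertible at one point, then $(I+\mathcal K_x)^{-1}$ is meromorphic throughout the domain. It follows that (\ref{GLeq}) has a solution $\kappa_x$ that is meromorphic for $x\in\Delta_d$. For small $x>0$ the solution is unique, and so it is the function $K(xr)$ above. By (\ref{LK}),
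\[
L(xr)=\kappa_x(r)+\phi(x-xr)+x\int_r^1\phi(xs-xr)\,\kappa_x(s)\,ds
\]
continues meromorphically as well.

Substituting $t=xr$ in (\ref{CS}), we obtain for every $u$ two functions meromorphic in $\Delta_d$ that agree with $\mathsf C$ and $\mathsf S$ for small $x>0$. They agree with them throughout $\mathcal U\cap\Delta_d$, by the identity theorem. Thus $\Phi=\mathsf C''/\mathsf C-u^2$ continues meromorphically to $\Delta_d$. For $u\ne0$ the functions $\mathsf C$ and $\mathsf S$ span the solutions, and Lemma~\ref{lem:triangle} is proved.\qed

\end{document}
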